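\documentclass[conference]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bP}[1]{{\mathbb{P}}\left[{#1}\right]}
\newcommand{\bE}[1]{{\mathbb{E}}\left[{#1}\right]}
\newcommand{\1}[1]{{\bf 1}\left[#1\right]}
\newcommand{\HG}{\mathbb{H}\cap\mathbb{G}}

\newcommand{\fsquare}{\vrule height6pt width7pt depth1pt}
\newcommand{\myproof}{\par\noindent{\bf Proof. }}
\newcommand{\myendpf}{\hfill\fsquare\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the zero-one laws for the pairwise key
distribution scheme with unreliable links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
\normalsize We consider a wireless sensor network secured by the
pairwise key distribution scheme of Chan et al., in which each
channel is independently on or off. Ya\u{g}an and Makowski obtained
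zero-one laws for the absence of isolated nodes and for connectivity
in this model. We give a short, self-contained proof of both laws
under the original hypotheses. It rests on a single inequality for
the probability that a set of nodes has no link to the rest of the
network. Sets of size one and two give the zero-laws, and a sum over
all sizes gives the one-laws. The proof needs no spanning trees, no
theory of negative association and no concentration inequality.
\end{abstract}

\section{Introduction}
\label{sec:Introduction}

Sensors in a wireless network have little memory and computing power,
and their neighbors are often unknown until they are deployed. Random
key predistribution, proposed by Eschenauer and Gligor
\cite{EschenauerGligor}, secures such networks by loading keys into
the sensors in advance. In the {\em pairwise} scheme of Chan et al.
\cite{ChanPerrigSong}, each of $n$ sensors selects $K$ others at
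random and shares a dedicated key with each of them. The designer must
take $K$ large enough for the secure links to form a connected
network.

Under {\em full visibility}, i.e., when every channel is available,
the secure links form the random $K$-out graph. This graph is
connected with high probability as soon as $K \geq 2$
\cite{FennerFrieze,YaganMakowskiFull}. Ya\u{g}an and Makowski
\cite{YaganMakowski} studied the case where each channel is available
only with probability $p$. They showed that connectivity and the
absence of isolated nodes have a common threshold, which differs in
general from that of an Erd\H{o}s-R\'enyi (ER) graph with the same
link probability. Yavuz et al. later obtained finer laws for the
minimum degree \cite{YavuzDegree} and for $k$-connectivity
\cite{YavuzConnectivity}. These refinements assume that $p$ stays away
from $1$, and we do not pursue them here.

The argument in \cite{YaganMakowski} is long, because the links are
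dependent. The purpose of this paper is to replace it with a short
one. We show that a set of $r$ nodes is cut off from the others with
probability at most $\varphi_r^r$, for an explicit quantity
$\varphi_r$. This bound is exact when $r=1$, and $\varphi_r$ decays
like the same power of $n$ for all $r=o(n)$. Both zero-one laws then
follow from Chebyshev's inequality and a geometric series. The
theorems are those of \cite{YaganMakowski}; the contribution is the
proof.

Section \ref{sec:Model} defines the model and Section
\ref{sec:Results} states the theorems. Section \ref{sec:Discussion}
relates the argument to earlier work. In Section \ref{sec:Proof} the
theorems are deduced from two propositions, which are proved in
Sections \ref{sec:ProofCut} and \ref{sec:ProofExponent}.

As for notation, limits are taken as $n \to \infty$, and
$x_n \sim y_n$ means $x_n/y_n \to 1$. We write $\1{E}$ for the
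indicator of an event $E$ and $|S|$ for the size of a set $S$.
Logarithms are natural, and $0^0=1$.

\section{The model}
\label{sec:Model}

Fix integers $1 \leq K < n$ and $p$ in $(0,1)$, and let
${\cal N} = \{1, \ldots, n\}$. Node $i$ selects a set $\Gamma_i$,
uniformly distributed over the $K$-element subsets of
${\cal N} - \{i\}$. Two nodes share a key when at least one of them
selects the other; this defines the random $K$-out graph
$\mathbb{H}(n;K)$.

The channel between distinct nodes $i$ and $j$ is described by a
$\{0,1\}$-valued random variable $B_{ij} = B_{ji}$, which equals $1$
(the channel is on) with probability $p$. The channels that are on
form the ER graph $\mathbb{G}(n;p)$. The sets
$\Gamma_1, \ldots, \Gamma_n$ and the variables $B_{ij}$, $i<j$, are
mutually independent.

A secure link requires both a key and a channel. Thus, with
$\theta = (K,p)$, nodes $i$ and $j$ are adjacent in the graph
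$\HG(n;\theta)$ exactly when
\[
B_{ij} = 1 \quad \mbox{and} \quad
( j \in \Gamma_i \ \mbox{ or } \ i \in \Gamma_j ).
\]
A set $S$ of nodes is {\em isolated} if no edge of $\HG(n;\theta)$
joins $S$ to ${\cal N} - S$.

\section{The results}
\label{sec:Results}

A {\em scaling} is a sequence $\theta_n = (K_n,p_n)$, $n \geq 2$, with
integers $1 \leq K_n < n$ and $0 < p_n < 1$. We consider scalings for
which
\begin{equation}
p_n \left( 2K_n - \frac{K_n^2}{n-1} \right) \sim c \log n
\quad \mbox{and} \quad p_n \to p^\star
\label{eq:Scaling}
\end{equation}
with $c>0$ and $p^\star$ in $[0,1]$. The threshold is given by
$\tau(0)=1$, $\tau(1)=0$ and
\[
\tau(p) = \frac{2}{1 - \frac{\log(1-p)}{p}}, \quad 0<p<1 .
\]

\subsection{Absence of isolated nodes}

\begin{theorem}[Ya\u{g}an and Makowski \cite{YaganMakowski}]
{\sl Under (\ref{eq:Scaling}), the probability that $\HG(n;\theta_n)$
has no isolated node tends to $0$ if $c < \tau(p^\star)$, and to $1$
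if $c > \tau(p^\star)$.}
\label{thm:Isolation}
\end{theorem}

\subsection{Connectivity}

\begin{theorem}[Ya\u{g}an and Makowski \cite{YaganMakowski}]
{\sl Under (\ref{eq:Scaling}), the probability that $\HG(n;\theta_n)$
is connected tends to $0$ if $c < \tau(p^\star)$, and to $1$ if
$c > \tau(p^\star)$.}
\label{thm:Connectivity}
\end{theorem}

The endpoints $p^\star=0$ and $p^\star=1$ are included, and $K_n$ may
be as large as $n-1$. The formulation in \cite{YaganMakowski} with
$K_n \sim t \log n$ and $p^\star>0$ is the case $c = 2 t p^\star$.

\section{Discussion and comments}
\label{sec:Discussion}

\subsection{Comparing with the original proof}

We refer to the arXiv version of \cite{YaganMakowski}. There the
zero-law rests on a separate evaluation of the probability that two
nodes are both isolated. The one-law follows the classical route for
ER graphs \cite{Bollobas}, a union bound over sets that are both
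isolated and connected. The connectivity of a set is handled by
Cayley's formula and negative association \cite{JoagDevProschan}. Its
isolation is handled by a conditional bound in terms of the number of
selections across the cut. That number is estimated by its worst case
for sets of bounded size, and by a Chernoff-Hoeffding bound for larger
sets. The latter step loses a constant factor in the exponent, which
the tree count has to make up.

Our starting point, inequality (\ref{eq:Conditional}) below, is the
averaged form of the conditional bound derived in Appendix B of
\cite{YaganMakowski}; we give a direct proof of it. The new step is to
observe that its right side factors over the nodes of the set, and
that each factor can be bounded with no first-order loss in the
exponent for all sets of size $o(n)$. Nothing is then left for the
trees to make up. The resulting bound is also accurate enough at size
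two to replace the cross moment computation.

\subsection{Related arguments}

The second moment method and the union bound over cuts are standard.
In particular, summing over cuts without counting trees is the usual
approach to $\mathbb{H}(n;K)$ itself
\cite{FennerFrieze,YaganMakowskiFull}; see also
\cite{SoodElumarYagan}, which treats random node deletions. In those
settings a given cut is empty when each node avoids a prescribed set,
and these events are independent. Here the two ends of a link also
share a channel.

Lemma \ref{lem:Sampling} below is classical. Its second inequality is
a special case of Hoeffding's comparison between sampling with and
without replacement \cite[Thm. 4]{Hoeffding}. We include a proof, so
that no outside result is needed.

\section{A proof of Theorems \ref{thm:Isolation} and
\ref{thm:Connectivity}}
\label{sec:Proof}

Set
\[
q := \frac{K}{n-1} \quad \mbox{and} \quad a := \frac{p(1-q)}{1-pq},
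\]
so that $0 \leq a \leq p$ and
\begin{equation}
1-p = (1-pq)(1-a).
\label{eq:a}
\end{equation}
For $r = 1, \ldots, n-1$, define
\begin{equation}
\varphi_r := (1-pq)^{n-r} \left( 1 - a \, \frac{n-r}{n-1} \right)^K .
\label{eq:phi}
\end{equation}
Note that $\varphi_r$ is positive and nondecreasing in $r$.

\begin{proposition}
{\sl Every set $S$ of $r$ nodes, $1 \leq r < n$, satisfies
\[
\bP{ S \mbox{ is isolated} } \leq \varphi_r^r ,
\]
with equality when $r=1$.}
\label{prop:Cut}
\end{proposition}

When a scaling is in force, we drop the index $n$ from $K$, $p$, $q$,
$a$ and $\varphi_r$. Condition (\ref{eq:Scaling}) then reads
$pK(2-q) \sim c \log n$. Since $1 \leq 2-q \leq 2$, we have
\begin{equation}
\frac{c}{3} \log n \leq pK \leq 2c \log n
\label{eq:pK}
\end{equation}
for large $n$. Together with (\ref{eq:a}), this gives
\begin{equation}
pq \to 0 \quad \mbox{and} \quad a \to p^\star .
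\label{eq:Limits}
\end{equation}

\begin{proposition}
{\sl Assume (\ref{eq:Scaling}), and let $r = r_n$ be positive integers
with $r = o(n)$. Then $n \varphi_r \to \infty$ if $c < \tau(p^\star)$,
and $n \varphi_r \to 0$ if $c > \tau(p^\star)$.}
\label{prop:Exponent}
\end{proposition}

These propositions are proved in Sections \ref{sec:ProofCut} and
\ref{sec:ProofExponent}. A connected graph on $n \geq 2$ nodes has no
isolated node. It therefore suffices to prove the zero-law of Theorem
\ref{thm:Isolation} and the one-law of Theorem \ref{thm:Connectivity}.

\subsection{The zero-law}

Let $c < \tau(p^\star)$, which forces $p^\star < 1$, and let $I$ be
the number of isolated nodes. Two isolated nodes form an isolated set
of size two, so Proposition \ref{prop:Cut} gives
\[
\bE{I} = n \varphi_1 \quad \mbox{and} \quad
\bE{I^2} \leq n \varphi_1 + n^2 \varphi_2^2 .
\]
By Chebyshev's inequality,
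\[
\bP{I=0} \leq \frac{1}{n \varphi_1}
+ \left( \frac{\varphi_2}{\varphi_1} \right)^2 - 1 .
\]
Now $n \varphi_1 \to \infty$ by Proposition \ref{prop:Exponent}, while
\begin{align*}
1 \leq \frac{\varphi_2}{\varphi_1}
&= \frac{1}{1-pq} \left( 1 + \frac{a}{(1-a)(n-1)} \right)^K \\
&\leq \frac{1}{1-pq} \exp \left( \frac{pq}{1-a} \right) \to 1
\end{align*}
by (\ref{eq:Limits}). Hence $\bP{I=0} \to 0$. \myendpf

\subsection{The one-law}

Let $c > \tau(p^\star)$. A disconnected graph has a nonempty isolated
set of at most $n/2$ nodes. Proposition \ref{prop:Cut} and the bound
$\binom{n}{r} \leq (en/r)^r$ give
\begin{equation}
\bP{ \HG(n;\theta_n) \mbox{ is disconnected} }
\leq \sum_{r=1}^{\lfloor n/2 \rfloor}
\left( \frac{e n \varphi_r}{r} \right)^r .
\label{eq:Union}
\end{equation}
Take $n$ large and set $R := \lfloor n / \log n \rfloor$. If
$r \leq R$, then $n \varphi_r / r \leq n \varphi_R$, and
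$n \varphi_R \to 0$ by Proposition \ref{prop:Exponent}. If
$R < r \leq n/2$, then $n/r \leq \log n$, and (\ref{eq:phi}) and
(\ref{eq:pK}) yield
\[
\varphi_r \leq (1-pq)^{n/2} \leq e^{-pK/2} \leq n^{-c/6} .
\]
The sum in (\ref{eq:Union}) is therefore at most
$\sum_{r \geq 1} \varepsilon_n^r$, where
\[
\varepsilon_n := e \max \left( n \varphi_R , \ n^{-c/6} \log n \right)
\to 0 .
\]
This geometric series tends to $0$. \myendpf

\section{A proof of Proposition \ref{prop:Cut}}
\label{sec:ProofCut}

We need two facts about a random subset.

\begin{lemma}
{\sl Let $\Gamma$ be a uniformly random $K$-element subset of a set of
size $m$, and let $A$ be a fixed subset of size $d$. Then
\begin{equation}
\bP{ \Gamma \cap A = \emptyset } \leq (1 - K/m)^d
\label{eq:Miss}
\end{equation}
and, for every $a$ in $[0,1]$,
\begin{equation}
\bE{ (1-a)^{|\Gamma \cap A|} } \leq (1 - ad/m)^K .
\label{eq:Thin}
\end{equation}}
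\label{lem:Sampling}
\end{lemma}

\myproof A uniformly random $k$-element subset misses $A$ with
probability
\[
\binom{m-d}{k} \Big/ \binom{m}{k}
= \binom{m-k}{d} \Big/ \binom{m}{d} .
\]
The left side is at most $(1-d/m)^k$, and the right side is at most
$(1-k/m)^d$. The second bound with $k=K$ is (\ref{eq:Miss}).

Next, keep each element of $\Gamma$ independently with probability
$a$. The left side of (\ref{eq:Thin}) is the probability that the kept
set misses $A$. The size $J$ of this set is binomial with parameters
$K$ and $a$, and given $J$ the set is uniformly distributed. By the
first bound, the probability in question is at most
$\bE{(1-d/m)^J} = (1-ad/m)^K$. \myendpf

Now let $T := {\cal N} - S$. The set $S$ is isolated exactly when both
of the following hold:
\begin{itemize}
\item[(i)] $B_{ij} \1{ j \in \Gamma_i } = 0$ for all $i \in S$ and
$j \in T$;
\item[(ii)] for each $j \in T$, the set $\Gamma_j$ misses
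$A_j := \{ i \in S : B_{ij} = 1 \}$.
\end{itemize}
Condition on all the channels and on the sets $\Gamma_i$, $i \in S$.
This determines whether (i) holds and fixes the sets $A_j$, while the
sets $\Gamma_j$, $j \in T$, remain independent and uniform. By
(\ref{eq:Miss}) with $m=n-1$, the conditional probability of (ii) is
at most
\[
\prod_{j \in T} (1-q)^{|A_j|}
= \prod_{i \in S} \prod_{j \in T} (1 - q B_{ij}) .
\]
It follows that
\begin{align}
& \bP{ S \mbox{ is isolated} } \nonumber \\
& \quad \leq \bE{ \prod_{i \in S} \prod_{j \in T}
(1 - q B_{ij}) \left( 1 - B_{ij} \1{ j \in \Gamma_i } \right) } .
\label{eq:Conditional}
\end{align}

Each factor in (\ref{eq:Conditional}) involves a different channel, so
the factors are independent given the sets $\Gamma_i$. The factor
indexed by $(i,j)$ has conditional mean $1-pq$ if $j \notin \Gamma_i$,
and $1-p = (1-pq)(1-a)$ if $j \in \Gamma_i$. Since the sets $\Gamma_i$
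are independent, the right side of (\ref{eq:Conditional}) equals
\[
\prod_{i \in S} \left( (1-pq)^{n-r} \,
\bE{ (1-a)^{|\Gamma_i \cap T|} } \right) .
\]
By (\ref{eq:Thin}) with $m=n-1$ and $d=n-r$, this is at most
$\varphi_r^r$.

If $r=1$, then $|A_j| \leq 1$ and $|\Gamma_i \cap T| = K$, so both
applications of Lemma \ref{lem:Sampling} are equalities. \myendpf

\section{A proof of Proposition \ref{prop:Exponent}}
\label{sec:ProofExponent}

It is enough to show that
\begin{equation}
\frac{ - \log \varphi_r }{ \log n } \to \frac{c}{\tau(p^\star)} ,
\label{eq:Exponent}
\end{equation}
where the limit is read as $+\infty$ when $p^\star=1$. Put
$x := (n-r)/(n-1)$. Then $x \to 1$, and (\ref{eq:Limits}) gives
$ax \to p^\star$ and
\[
-(n-r) \log (1-pq) \sim (n-r) pq \sim pK .
\]
Hence, by (\ref{eq:phi}),
\begin{equation}
- \log \varphi_r = (1+o(1)) \, pK - K \log (1-ax) .
\label{eq:TwoTerms}
\end{equation}

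If $p^\star = 0$, then
\[
- K \log (1-ax) = (1+o(1)) Ka = (1+o(1)) \, pK(1-q) .
\]
Thus $- \log \varphi_r \sim pK(2-q) \sim c \log n$, which is
(\ref{eq:Exponent}) because $\tau(0)=1$.

If $p^\star > 0$, then $q \to 0$ by (\ref{eq:Limits}), so that
$pK \sim \frac{c}{2} \log n$ and $K \sim \frac{c}{2p^\star} \log n$.
Dividing (\ref{eq:TwoTerms}) by $\log n$, we obtain the limit
\[
\frac{c}{2} - \frac{c}{2p^\star} \log (1-p^\star)
= \frac{c}{\tau(p^\star)} ,
\]
with both sides equal to $+\infty$ when $p^\star=1$. \myendpf

\end{document}
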